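\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A short proof of the crossover for characteristic polynomials of real symmetric 1D random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of T.~Shcherbina's theorem on the second correlation function of characteristic polynomials of real symmetric Gaussian block band matrices with $n$ blocks of size $W$. The correlation function is expressed through a Gaussian random walk in $\R^6$. One relative error estimate controls all powers of its transfer operator, and the delocalized, critical and localized limits then follow from the same series. The argument covers all $n,W\to\infty$, with no logarithmic gap near the threshold $W\sim\sqrt N$, $N=nW$.
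\end{abstract}

\section{Introduction}

One-dimensional random band matrices (RBM) of size $N$ and band width $W$ were predicted in \cite{CMI}, \cite{FM} to pass from localization and Poisson statistics to delocalization and Wigner--Dyson statistics at $W\sim\sqrt N$. Much of this picture is now proved: see \cite{YY}, \cite{ER} for the delocalized side, \cite{Dr}, \cite{FZ} for the localized side, and \cite{GR} for the critical regime of a Hermitian block model.

The threshold was seen earlier in the correlation functions of characteristic polynomials, by means of supersymmetric integral representations. The three regimes of the Hermitian case were treated in \cite{S14}, \cite{SS17}, \cite{S20}, and non-Hermitian analogues appear in \cite{SS25}, \cite{SS26}. For real symmetric matrices the delocalized regime was studied in \cite{S15}, and the whole crossover was obtained by T.~Shcherbina in \cite{S}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{S}.

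The model is the following. Split $N=nW$ indices into $n$ blocks of size $W$, and let $j(a)$ be the block containing the index $a$. Let $H_N$ be a real symmetric matrix whose entries on and above the diagonal are independent centered Gaussian variables with
\begin{equation}\label{H}
\Ex\{H_{aa'}^2\}=(1+\delta_{aa'})J_{j(a)j(a')},\qquad J=(1+\beta\Delta^{(0)})/W,\qquad 0<\beta<1/4.
\end{equation}
Here $\Delta^{(0)}$ is the Neumann Laplacian on $\{1,\dots,n\}$. Thus $WJ$ is tridiagonal, with off-diagonal entries $\beta$ and diagonal $(1-\beta,1-2\beta,\dots,1-2\beta,1-\beta)$. For $E\in(-2,2)$ and $\xi\in\R$ put
\[
\rho(E)=\frac{\sqrt{4-E^2}}{2\pi},\qquad \varepsilon=\frac{\xi}{2N\rho(E)},\qquad \lambda_1=E+\varepsilon,\quad\lambda_2=E-\varepsilon,
\]
and define
\[
F_2(\lambda_1,\lambda_2)=\Ex\{\det(\lambda_1-H_N)\det(\lambda_2-H_N)\},\qquad
\bar F_2(\lambda_1,\lambda_2)=\frac{F_2(\lambda_1,\lambda_2)}{F_2(E,E)}.
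\]

Let $S^4\subset\R^5$ be the unit sphere and $(\cdot,\cdot)$ the inner product for the uniform probability measure on it. Let $\Delta\ge0$ be the Laplace--Beltrami operator, with eigenvalues $\ell(\ell+3)$, and $\hat\nu$ the multiplication by the coordinate $\nu(\omega)=\omega^1$.

\begin{theorem}\label{thm}
Fix $\beta$ and $E$, and let $n,W\to\infty$. Then, uniformly for $\xi$ in compact subsets of $\R$,
\[
\bar F_2\Big(E+\frac{\xi}{2N\rho(E)},E-\frac{\xi}{2N\rho(E)}\Big)\longrightarrow
\begin{cases}
DS(\pi\xi),& n/W\to0,\\
(e^{-C^*\Delta-i\pi\xi\hat\nu}1,1),& n/W\to C_*\in(0,\infty),\\
1,& n/W\to\infty,
\end{cases}
\]
where $DS(x)=3(x^{-3}\sin x-x^{-2}\cos x)$ and $C^*=C_*/\big(\beta(2\pi\rho(E))^2\big)$.
\end{theorem}

Three comments relate this statement to Theorem 1.1 of \cite{S}.
\begin{itemize}
\item The limit in \cite{S} is written on $Sp(2)/(Sp(1)\times Sp(1))$. The map $Q\mapsto Q^*\,\mathrm{diag}(1,-1,1,-1)\,Q$ identifies this space with the unit sphere $S^4$ of traceless quaternion Hermitian $2\times2$ matrices. It turns the function $1-2(|Q_{12}|^2+|Q_{14}|^2)$ used there into $\omega^1$.
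\item In \cite{S} the constant $C^*$ is printed without $\beta$. The factor is lost in Appendix B there, where the eigenvalues of a kernel with parameter $\beta Wt$ are computed with the parameter $Wt$. The printed formula agrees with ours if $\Delta$ is normalized to have eigenvalues $\ell(\ell+3)/\beta$.
\item The third case is stated in \cite{S} for $1\ll W\le n/\log^2n$. Here $1\ll W\ll n$ suffices.
\end{itemize}

Two things make the proof short. First, $J$ is the covariance of a two-term moving average. This replaces superbosonization, and gives a transfer operator on flat $\R^6$ which is a Gaussian step times a weight of modulus at most one. Second, we compare its $\ell$-th spherical harmonic component with the exact $\ell=0$ component, and the error is small \emph{relative to the gap between them}, uniformly in $\ell$. For this the leading order of Laplace's method is enough. No higher order expansions, cutoff in $\ell$, Schur complements or Combes--Thomas bounds are needed, and the three regimes are treated together.

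Several ingredients come from earlier work. The use of a transfer operator, its saddle set and its decomposition into harmonics follow \cite{SS17}, \cite{S20}, \cite{S}. Formula (\ref{dual}) is the Hubbard--Stratonovich duality of \cite{BH}, \cite{S15} in vector notation. Complex Gaussian model kernels are used in \cite{DS}, and their triangular form in \cite{SS17}. Bounds relative to the angular part of a transfer operator occur for the sigma-model in \cite{SS18}. Estimate (\ref{stab}) is the usual perturbation argument for stable difference schemes \cite{RM}. A simplification in a similar spirit, for the density of states, is given in \cite{DLS}. None of these results is assumed below. The textbook facts that we use are stated in the Appendix.

\subsection{Notation}
Positive constants $C,c$ depend only on $\beta$, $E$ and a bound for $|\xi|$, and may change from line to line. In addition,
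\begin{itemize}
\item $p,q>0$ satisfy $p+q=1$ and $pq=\beta$;
\item $r_0=\pi\rho(E)=\sqrt{1-E^2/4}$, \ $R=r_0\sqrt{2W}$, \ $b=\beta R^2$, so that $2b=\beta(2\pi\rho(E))^2W$;
\item $c_\pm=1-(E/2\mp ir_0)^2$, so that $\Re c_\pm=2r_0^2>0$ and $|1-c_\pm|=1$;
\item points of $\R^6$ are $y=(s,x)$, where $s\in\R$, $x=(x^1,\dots,x^5)=r\omega$, $r\ge0$, $\omega\in S^4$; we also set $t=r-R$;
\item $\langle f,g\rangle=\int fg$ is the bilinear pairing, and $T^\top$ is the transpose of $T$.
\end{itemize}

\section{Integral representation}

Set $h(a)=(E/2+ia)\,e^{(r_0^2-a^2-iEa)/2}$ and
\[
\cF(y)=h\Big(\frac{s+r}{\sqrt{2W}}\Big)^Wh\Big(\frac{s-r}{\sqrt{2W}}\Big)^W,\qquad
\cF_\xi(y)=\cF(y)\,e^{-i\pi\xi x^1/(nR)}.
\]

\begin{proposition}\label{p:int}
For $n\ge2$ there is $C_{n,W}$, independent of $\xi$, such that
\begin{equation}\label{int}
F_2(\lambda_1,\lambda_2)=C_{n,W}\,e^{N\varepsilon^2}\int\prod_{j=1}^ne^{-\beta|y_j-y_{j-1}|^2/2}\,\cF_\xi(qy_{j-1}+py_j)\prod_{j=0}^ndy_j.
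\end{equation}
\end{proposition}

\noindent\textit{Proof.} Let $y_0,\dots,y_n$ be independent centered Gaussian vectors in $\R^6$ with covariances $q^{-1}I,I,\dots,I,p^{-1}I$, and let $X_j=qy_{j-1}+py_j$. Since $p^2+q^2=1-2\beta$ and $q+p^2=q^2+p=1-\beta$, each of the six independent coordinate sequences of $(X_j)$ has covariance $WJ$. We first show that
\begin{equation}\label{dual}
F_2(\lambda_1,\lambda_2)=\Ex\prod_{j=1}^n\Phi(X_j)^W,\qquad
\Phi(s,x)=\Big(E+\frac{is}{\sqrt{2W}}\Big)^2+\Big(\frac{x}{\sqrt{2W}}-i\varepsilon e_1\Big)^2,
\end{equation}
where the square of a vector is the sum of the squares of its coordinates.

Take anticommuting variables $\bar\psi_{al},\psi_{al}$, $a\le N$, $l=1,2$, and put $\eta_{aa'}=\sum_l\bar\psi_{al}\psi_{a'l}$. The product of the two determinants is the coefficient of $\prod_{a,l}\bar\psi_{al}\psi_{al}$ in
\begin{equation}\label{gr}
\exp\Big\{\sum_{a,l}\lambda_l\bar\psi_{al}\psi_{al}+L\Big\},\qquad L=-\sum_{a,a'}H_{aa'}\eta_{aa'}.
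\end{equation}
By (\ref{H}) and anticommutation,
\begin{align*}
\Ex L^2&=\sum_{a,a'}J_{j(a)j(a')}(\eta_{aa'}\eta_{a'a}+\eta_{aa'}^2)\\
&=-\sum_{a,a'}J_{j(a)j(a')}\Big(\sum_{l,m}\bar\psi_{al}\psi_{am}\bar\psi_{a'm}\psi_{a'l}+2\bar\psi_{a1}\bar\psi_{a2}\psi_{a'1}\psi_{a'2}\Big).
\end{align*}
The last expression also equals $\Ex\tilde L^2$ for
\[
\tilde L=i\sum_a\Big(\sum_{l,m}Z_a^{lm}\bar\psi_{al}\psi_{am}+z_a\bar\psi_{a1}\bar\psi_{a2}+\bar z_a\psi_{a1}\psi_{a2}\Big),
\]
where, with $(s,x)=X_{j(a)}$,
\[
Z_a=\frac1{\sqrt{2W}}\begin{pmatrix}s+x^1&x^2+ix^3\\x^2-ix^3&s-x^1\end{pmatrix},\qquad z_a=\frac{x^4+ix^5}{\sqrt{2W}}.
\]
Both $L$ and $\tilde L$ are linear in centered Gaussian variables, with commuting coefficients. Hence $\Ex e^L=e^{\Ex L^2/2}=\Ex e^{\tilde L}$. With $\tilde L$ in place of $L$, (\ref{gr}) factorizes over $a$, and the top coefficient of the $a$-th factor is
\[
\det\big(\mathrm{diag}(\lambda_1,\lambda_2)+iZ_a\big)+|z_a|^2=\Phi(X_{j(a)}).
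\]
This proves (\ref{dual}).

The joint density of $y_0,\dots,y_n$ is proportional to
\[
\prod_{j=1}^ne^{-(qy_{j-1}^2+py_j^2)/2}=\prod_{j=1}^ne^{-\beta(y_j-y_{j-1})^2/2}\,e^{-X_j^2/2}.
\]
In (\ref{dual}) it is integrated against a polynomial, so we may translate all the $y_j$ by the same imaginary vector $i\sqrt{2W}(E/2,\varepsilon e_1)$. The differences $y_j-y_{j-1}$ do not change. As $\sqrt{2W}\varepsilon=\pi\xi/(nR)$, the factor $e^{-X_j^2/2}\Phi(X_j)^W$ becomes $e^{W(E^2/4-r_0^2+\varepsilon^2)}\cF_\xi(X_j)$. \hfill$\Box$

\section{The transfer operator}

Let $K_\xi$ be the operator in $L_2(\R^6)$ with the kernel
\[
K_\xi(y,y')=\Big(\frac\beta{2\pi}\Big)^3e^{-\beta|y-y'|^2/2}\,\cF_\xi(qy+py'),
\]
and write $K$ for $K_\xi$ at $\xi=0$. Then (\ref{int}) reads
\begin{equation}\label{op}
F_2(\lambda_1,\lambda_2)=C'_{n,W}\,e^{N\varepsilon^2}\langle K_\xi^{n-2}f_\xi,g_\xi\rangle,\qquad f_\xi=R^{-2}K_\xi1,\quad g_\xi=R^{-2}K_\xi^\top1.
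\end{equation}

The kernel is concentrated near the saddle set $\Sigma$, which consists of the sphere $\{s=0,\ r=R\}$ and the two points $y_\pm=(\pm R,0)$. The point of $\Sigma$ nearest to $y$ is $(0,R\omega)$ on $\Omega_0=\{r>|s|\}$, and $y_\pm$ on $\Omega_\pm=\{\pm s>r\}$. In all three domains $d(y)=\mathrm{dist}(y,\Sigma)$ satisfies
\begin{equation}\label{d}
2d(y)^2=(|s+r|-R)^2+(|s-r|-R)^2.
\end{equation}

\begin{lemma}\label{l:bound}
We have
\begin{equation}\label{bound}
|K_\xi(y,y')|\le C\exp\big\{-c\big(d(y)+|y-y'|+d(y')\big)^2\big\}.
\end{equation}
\end{lemma}

\noindent\textit{Proof.} For real $a$ let $v=|E/2+ia|$. Then $|h(a)|=ve^{(1-v^2)/2}\le e^{-(v-1)^2/2}$, since $v\le e^{v-1}$. Also $|v-1|=|a^2-r_0^2|/(v+1)\ge c\,\big||a|-r_0\big|$. By (\ref{d}), $|\cF|\le e^{-cd^2}$. It remains to note that $d(y)$ and $d(y')$ are at most $d(qy+py')+|y-y'|$. \hfill$\Box$

\medskip
To take limits we use a space which does not depend on $W$:
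\[
\cH=\cH_0\oplus\cH_+\oplus\cH_-,\qquad \cH_0=L_2(\R^2)\otimes L_2(S^4),\qquad\cH_\pm=L_2(\R^6),
\]
with the surface measure on $S^4$. Embed $L_2(\R^6)$ in $\cH$ as follows. The $\cH_0$ component of $f$ is $r^2f\mathbf 1_{\Omega_0}$, written in the variables $(s,t,\omega)$. The $\cH_\pm$ component is $(f\mathbf 1_{\Omega_\pm})(y_\pm+\cdot)$. All functions and kernels are extended by zero. This embedding preserves the norm, the pairing $\langle\cdot,\cdot\rangle$ and the action of $O(5)$ on $\omega$. From now on $K_\xi$ acts in $\cH$, and $K^0,K^+,K^-$ are the diagonal blocks of $K$. Vectors and operators given on $\cH_0$, such as $\hat\nu$, are understood to vanish on $\cH_\pm$.

\section{Plan of the proof of Theorem \ref{thm}}

The claimed limits are continuous in $\xi$. By passing to subsequences, it is therefore enough to consider a sequence $n,W\to\infty$ along which $\xi$ converges and
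\[
n/2b\to\tau\in[0,\infty],\qquad h(r_0)^{2W}\to\theta .
\]
Here $|\theta|=|h(r_0)|=1$. All limits below are taken along this sequence, and we keep the letter $\xi$ for the limit of $\xi$. The three cases of the theorem are $\tau=0$, $\tau=C^*$ and $\tau=\infty$. For $\tau=\infty$ and $\sigma>0$, the symbol $e^{-\sigma\tau\Delta}$ denotes the orthogonal projection onto constants.

In Section \ref{s:saddle} we find the Gaussian limits of the kernel near $\Sigma$. The directions transversal to the sphere produce a rank one projection $\Pi$ in $L_2(\R^2)$, while the points $y_\pm$ produce operators of smaller spectral radius. In Section \ref{s:powers} we show that the normalized powers of $K$ are uniformly bounded, and that the $k$-th one tends to $\Pi\otimes e^{-\sigma\tau\Delta}$ when $k/n\to\sigma>0$. In Section \ref{s:end} we expand $K_\xi^{n-2}$ in powers of $K_\xi-K$ and pass to the limit term by term.

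\section{Saddle-point analysis}\label{s:saddle}

We have $h(-r_0)=\overline{h(r_0)}$, $(\log h)'(\pm r_0)=0$ and $(\log h)''(\pm r_0)=-c_\pm$. Taylor's formula gives, locally uniformly in $(s,t)$ and in $y$,
\begin{equation}\label{local}
\cF(s,(R+t)\omega)\to e^{-c_+(t+s)^2/4-c_-(t-s)^2/4},\qquad
\cF(y_\pm+y)\to\theta^{\pm1}e^{-c_\pm|y|^2/2}.
\end{equation}
Accordingly, consider the complex conjugate Hilbert--Schmidt kernels on $\R$
\[
A_\pm(a,a')=\Big(\frac{\beta}{2\pi}\Big)^{1/2}e^{-\beta(a-a')^2/2-c_\pm(qa+pa')^2/2},
\]
and let $B=A_+\otimes A_-$ act in $L_2(\R^2)$, with $A_\pm$ acting in the variable $(t\pm s)/\sqrt2$.

We call $\lambda\ne0$ the \emph{dominant eigenvalue} of a bounded operator $T$ if $(T/\lambda)^k$ converges in norm to a rank one projection. Equivalently, $\lambda$ is an algebraically simple eigenvalue and the rest of the spectrum lies in a disc $|z|\le|\lambda|-c$.

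\begin{lemma}\label{l:A}
The operator $A_+$ has a dominant eigenvalue $\alpha$, and $|\alpha|<1$. Consequently $A_\pm^{\otimes6}$ have spectral radius $|\alpha|^6$, and $B$ has the dominant eigenvalue $|\alpha|^2>|\alpha|^6$. The corresponding projection $\Pi$ satisfies $\langle\Pi B1,B^\top1\rangle\ne0$.
\end{lemma}

\noindent\textit{Proof.} For $\Re\gamma>0$ put $D=\beta+c_+p^2+\gamma$, so that $\Re D>\beta$. Completing the square, we get
\[
A_+\big(a^ke^{-\gamma a^2/2}\big)=\alpha\,(\zeta^ka^k+\hbox{lower powers})\,e^{-\gamma'a^2/2},
\]
where
\[
\alpha=(\beta/D)^{1/2},\qquad\zeta=(1-c_+)\beta/D,\qquad\gamma'=\beta+c_+q^2-(1-c_+)^2\beta^2/D.
\]
Since $|1-c_+|=1$, we have $|\zeta|=|\alpha|^2<1$. Moreover, $\gamma\mapsto\gamma'$ maps the disc $|\gamma-\beta-c_+q^2|\le\beta$, which lies in $\Re\gamma>0$, continuously into itself. Take a fixed point $\gamma$ and set $u(a)=e^{-\gamma a^2/2}$.

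The space $U_k=\mathrm{span}\{a^ju:j<k\}$ is invariant under $A_+$, and the eigenvalues on it are $\alpha\zeta^j$, $j<k$. The union of the $U_k$ is dense, by completeness of the Hermite functions. Since $A_+$ is compact, its compression to $U_k^\perp$ has norm less than $|\alpha|$ for large $k$. As $A_+$ is block triangular in $U_k\oplus U_k^\perp$, the eigenvalue $\alpha$ is dominant. The claims about the spectra of tensor products follow by taking powers.

Transposition exchanges $p$ and $q$, so the dominant eigenfunction $\tilde u$ of $A_+^\top$ is also a Gaussian. Hence $\langle\Pi B1,B^\top1\rangle=\big|\alpha^2\int u\int\tilde u\big/\int u\tilde u\big|^2\neq0$. \hfill$\Box$

\begin{lemma}\label{l:lim}
The following relations hold in norm:
\begin{enumerate}
\item[(i)] $K=K^0\oplus K^+\oplus K^-+O(e^{-cW})$;
\item[(ii)] $n(K_\xi-K)=-i\pi\xi\,\hat\nu K+o(1)$;
\item[(iii)] $K^\pm\to\theta^{\pm1}A_\pm^{\otimes6}$;
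\item[(iv)] $f_\xi\to(B1)\otimes1$ and $g_\xi\to(B^\top1)\otimes1$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} By Young's inequality, a kernel bounded by $\delta e^{-c|y-y'|^2}$ has operator norm $O(\delta)$.

(i) If $y$ and $y'$ lie in different domains, then $d(y)+|y-y'|+d(y')\ge R$. Now use (\ref{bound}).

(ii) Let $\nu(y)=\omega^1\mathbf 1_{\Omega_0}(y)$. The point of $\Sigma$ nearest to $y$ has $x^1$-coordinate $R\nu(y)$, and its distance from $qy+py'$ is at most $d(y)+|y-y'|$. Therefore
\[
\big|K_\xi(y,y')-e^{-i\pi\xi\nu(y)/n}K(y,y')\big|\le\frac{C}{nR}\big(d(y)+|y-y'|\big)|K(y,y')|.
\]
By (\ref{bound}), $K_\xi=e^{-i\pi\xi\hat\nu/n}K+O(1/(nR))$ and $\|K\|\le C$, which gives (ii).

(iii) By (\ref{local}), (\ref{bound}) and dominated convergence, this holds in the Hilbert--Schmidt norm.

(iv) By (\ref{bound}), $|f_\xi|\le CR^{-2}e^{-cd^2}$, so the $\cH_\pm$ components tend to zero. The $\cH_0$ component is $(r/R)^2\,\Ex\,\cF_\xi(y+pY)$, where $Y$ is centered Gaussian with covariance $\beta^{-1}I$. For fixed $x'\in\R^5$ we have $|(R+t)\omega+x'|=R+t+\omega\cdot x'+o(1)$. So by (\ref{local}) this component tends to $(B1)(s,t)$ pointwise, and by dominated convergence in norm. For $g_\xi$ exchange $p$ and $q$. \hfill$\Box$

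\section{Analysis of the powers of $K$}\label{s:powers}

Write $\cH=\bigoplus_{\ell\ge0}\cH^{(\ell)}$, where $\cH^{(\ell)}$ consists of the vectors whose three components are spherical harmonics of degree $\ell$ in $\omega$. The operators $K$, $K^0$, $K^\pm$ commute with $O(5)$, so they preserve this orthogonal decomposition. The next lemma is the main estimate of the paper.

\begin{lemma}\label{l:main}
On harmonics of degree $\ell$ the block $K^0$ acts as $B_\ell\otimes1$, with $B_\ell$ an operator in $L_2(\R^2)$. We have $\|B_0-B\|\to0$ and
\begin{equation}\label{rel}
\sup_{\ell\ge1}\ \kappa_\ell^{-1}\,\|B_\ell-(1-\kappa_\ell)B_0\|\to0 .
\end{equation}
Here $\kappa_\ell=\kappa_\ell(W)$ are numbers such that $1/2b\le\kappa_\ell\le1$ for all $\ell\ge1$ when $b\ge3$, and $2b\kappa_\ell\to\ell(\ell+3)$ for each fixed $\ell$.
\end{lemma}

\noindent\textit{Proof.} The kernel of $K^0$ is $(rr')^2K(y,y')$ on $\Omega_0\times\Omega_0$. It depends on $\omega,\omega'$ only through $v=b(1-\omega\cdot\omega')\in[0,2b]$. The Funk--Hecke formula (\ref{FH}) gives
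\[
B_\ell=\int_0^{2b}M_v\,P_\ell(1-v/b)\,w(v)\,dv,\qquad w(v)=v\Big(1-\frac v{2b}\Big),
\]
where $M_v$ is the operator in $L_2(\R^2)$ whose kernel, for $y,y'\in\Omega_0$, is
\[
\Big(\frac{2\pi rr'}{b}\Big)^2K(y,y')=\frac{\beta}{2\pi}\Big(\frac{rr'}{R^2}\Big)^2e^{-\beta((s-s')^2+(t-t')^2)/2}\,e^{-vrr'/R^2}\,\cF(qy+py').
\]
Fix $s,t,s',t',v$. Since $|qx+px'|^2=(qr+pr')^2-2vrr'/R^2$, we have $|qx+px'|=R+qt+pt'+o(1)$. By (\ref{local}) the kernel of $M_v$ tends to that of $e^{-v}B$. Further,
\[
d(y)^2=s^2+t^2,\qquad\sqrt{2v/\beta}=R|\omega-\omega'|\le d(y)+|y-y'|+d(y'),
\]
so by (\ref{bound}) the kernel of $M_v$ is bounded by $Ce^{-c(s^2+t^2+s'^2+t'^2+v)}$. Dominated convergence, first for the Hilbert--Schmidt norm and then in $v$, yields
\begin{equation}\label{delta}
\delta:=\int_0^{2b}\|M_v-e^{-v}B\|\,(1+v)\,w(v)\,dv\to0.
\end{equation}

Rodrigues' formula (\ref{Rod}) reads $w(v)P_\ell(1-v/b)=\partial_v^\ell\, w^{\ell+1}/(\ell+1)!$. Integrating by parts $\ell$ times, we obtain
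\[
\mu_\ell:=\int_0^{2b}e^{-v}P_\ell(1-v/b)\,w(v)\,dv=\int_0^\infty\Big(1-\frac v{2b}\Big)_+^{\ell+1}\,\frac{v^{\ell+1}e^{-v}}{(\ell+1)!}\,dv\in[0,1].
\]
The first factor in the last integral lies between $1-(\ell+1)v/2b$ and $e^{-(\ell+1)v/2b}$. Hence
\[
1-m_\ell\le\mu_\ell\le\Big(1+\frac{\ell+1}{2b}\Big)^{-\ell-2}\le\frac1{1+m_\ell},\qquad m_\ell=\frac{(\ell+1)(\ell+2)}{2b}.
\]
Set $\kappa_\ell=\mu_0-\mu_\ell\le1$. Then $2b\kappa_\ell\to\ell(\ell+3)$ for fixed $\ell$. For $\ell\ge1$ and $b\ge3$ we have $m_0=1/b\le\frac13\min(1,m_\ell)$, and so
\[
\kappa_\ell\ge\frac{m_\ell}{1+m_\ell}-m_0\ge\frac16\min(1,m_\ell)\ge\frac1{2b}.
\]
Together with (\ref{Pb}) this gives $|1-P_\ell(1-v/b)|\le\min(2,m_\ell v)\le12\kappa_\ell(1+v)$. Therefore
\[
\|B_0-B_\ell-\kappa_\ell B\|=\Big\|\int_0^{2b}(M_v-e^{-v}B)\big(1-P_\ell(1-v/b)\big)w(v)\,dv\Big\|\le12\,\delta\kappa_\ell.
\]
Finally, $\|B_0-\mu_0B\|\le\delta$ and $\mu_0\to1$. Thus $B_0\to B$, and (\ref{rel}) follows from (\ref{delta}). \hfill$\Box$

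\begin{proposition}\label{p:pow}
There are numbers $\lambda_*=\lambda_*(W)\to|\alpha|^2$ such that $\hat K=K/\lambda_*$ satisfies $\sup_{k\ge0}\|\hat K^k\|\le C$ for large $W$, and
\begin{equation}\label{strong}
\hat K^k\to\Pi\otimes e^{-\sigma\tau\Delta}\quad\hbox{strongly in $\cH$, whenever }k/n\to\sigma\in(0,1].
\end{equation}
\end{proposition}

\noindent\textit{Proof.} It suffices to prove the bound on each $\cH^{(\ell)}$, uniformly in $\ell$, and the convergence on each fixed $\cH^{(\ell)}$.

Let $\ell=0$. By Lemmas \ref{l:lim} and \ref{l:main}, the restrictions of $K$ and of $K^0\oplus K^+\oplus K^-$ to $\cH^{(0)}$ differ by $O(e^{-cW})$, and both converge in norm to the restriction of $B\oplus\theta A_+^{\otimes6}\oplus\theta^{-1}A_-^{\otimes6}$. By Lemma \ref{l:A} this limit has the dominant eigenvalue $|\alpha|^2$, with projection $\Pi$. By fact (A) of the Appendix, the two restrictions have dominant eigenvalues $\lambda_*\to|\alpha|^2$ and $\lambda'=\lambda_*+O(e^{-cW})$ respectively, and both claims hold on $\cH^{(0)}$. The same fact gives
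\begin{equation}\label{three}
\|(K^\pm/\lambda_*)^k\|\le Ce^{-ck},\qquad\|(B_0/\lambda')^k-\Pi\|\le Ce^{-ck}+o(1),
\end{equation}
uniformly in $k$. Indeed, the limits of $K^\pm/\lambda_*$ have spectral radius $|\alpha|^4<1$, and so $\lambda'$ is the dominant eigenvalue of $B_0$.

Let $\ell\ge1$. On $\cH^{(\ell)}$ compare $\hat K$ with
\[
S_\ell=\big((1-\kappa_\ell)(B_0/\lambda')\otimes1\big)\oplus(K^+/\lambda_*)\oplus(K^-/\lambda_*).
\]
By (\ref{three}) and $\kappa_\ell\le1$, we have $\|S_\ell^k\|\le C_1(1-c_1\kappa_\ell)^k$ with constants $C_1$ and $c_1\in(0,1)$. By (\ref{rel}), Lemma \ref{l:lim}(i) and $\kappa_\ell\ge1/2b$, we have $\|\hat K-S_\ell\|\le\delta_1\kappa_\ell$ on $\cH^{(\ell)}$, where $\delta_1\to0$ does not depend on $\ell$. Expand $(S_\ell+(\hat K-S_\ell))^k$. A term with $m$ factors $\hat K-S_\ell$ contains $m+1$ powers of $S_\ell$. So, once $C_1\delta_1\le c_1/2$, on $\cH^{(\ell)}$ we have
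\begin{align}\notag
\|\hat K^k-S_\ell^k\|&\le C_1\big[(1-c_1\kappa_\ell+C_1\delta_1\kappa_\ell)^k-(1-c_1\kappa_\ell)^k\big]\\
&\le C_1^2\,\delta_1\,k\kappa_\ell\,(1-c_1\kappa_\ell/2)^{k-1}\le2C_1^2\delta_1/c_1.\label{stab}
\end{align}
The right side tends to zero and depends on neither $k$ nor $\ell$. This proves the uniform bound. If $\ell$ is fixed and $k/n\to\sigma>0$, then $k\to\infty$ and $(1-\kappa_\ell)^k\to e^{-\sigma\tau\ell(\ell+3)}$, also when $\tau=\infty$. Now (\ref{three}) and (\ref{stab}) give (\ref{strong}). \hfill$\Box$

\section{Proof of Theorem \ref{thm}}\label{s:end}

Write $K_\xi/\lambda_*=\hat K+V/n$. By Lemma \ref{l:lim}(ii), $V=-i\pi\xi\,\hat\nu\hat K+o(1)$ in norm. We have
\[
(K_\xi/\lambda_*)^{n-2}=\sum_{m\ge0}\ n^{-m}\sum_{k_0+\dots+k_m=n-2-m}\hat K^{k_0}V\hat K^{k_1}\cdots V\hat K^{k_m},\qquad k_i\ge0.
\]
The inner sum has $\binom{n-2}{m}$ terms. By Proposition \ref{p:pow}, the $m$-th term of the outer sum has norm at most $C^{m+1}/m!$, so we may pass to the limit for each $m$ separately. Write this term as an integral over $\sigma_1,\dots,\sigma_m$ by putting $k_i=\lfloor n\sigma_i\rfloor$ for $i\ge1$. By (\ref{strong}) and bounded convergence, $(K_\xi/\lambda_*)^{n-2}\to\Pi\otimes\mathcal U_\xi$ strongly, where
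\begin{equation}\label{U}
\mathcal U_\xi=\sum_{m\ge0}(-i\pi\xi)^m\int\limits_{\substack{\sigma_0+\dots+\sigma_m=1\\ \sigma_i>0}}e^{-\sigma_0\tau\Delta}\,\hat\nu\,e^{-\sigma_1\tau\Delta}\cdots\hat\nu\,e^{-\sigma_m\tau\Delta}\,d\sigma_1\cdots d\sigma_m .
\end{equation}
Lemma \ref{l:lim}(iv) now gives
\[
\lambda_*^{2-n}\langle K_\xi^{n-2}f_\xi,g_\xi\rangle\to|S^4|\,\langle\Pi B1,B^\top1\rangle\,(\mathcal U_\xi1,1).
\]
The constant in front is nonzero by Lemma \ref{l:A}. Divide (\ref{op}) by the same formula at $\xi=0$. Since $(\mathcal U_01,1)=1$ and $N\varepsilon^2\to0$, we get
\[
\bar F_2(\lambda_1,\lambda_2)\to(\mathcal U_\xi1,1).
\]
It remains to evaluate the right side.
\begin{itemize}
\item \textbf{Critical regime, $\tau=C^*$.} By fact (C), (\ref{U}) is the Dyson series of $e^{-C^*\Delta-i\pi\xi\hat\nu}$.
\item \textbf{Delocalized regime, $\tau=0$.} Here $\mathcal U_\xi=e^{-i\pi\xi\hat\nu}$, and
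\[
(\mathcal U_\xi1,1)=\frac34\int_{-1}^1e^{-i\pi\xi z}(1-z^2)\,dz=DS(\pi\xi).
\]
\item \textbf{Localized regime, $\tau=\infty$.} Each $e^{-\sigma_i\tau\Delta}$ is the projection onto constants, and $(\hat\nu1,1)=0$. Only the term $m=0$ survives, so $(\mathcal U_\xi1,1)=1$. \hfill$\Box$
\end{itemize}

\section{Appendix: standard facts}

\noindent\textbf{(A) Perturbation of the spectrum} (\cite{Ka}, Ch.~IV, \S3). Let a bounded operator $T$ have a dominant eigenvalue. Then so does every $T'$ in some norm neighbourhood of $T$. In this neighbourhood the eigenvalue $\lambda(T')$ and its projection $\Pi(T')$ are Lipschitz functions of $T'$, and
\[
\|(T'/\lambda(T'))^k-\Pi(T')\|\le Ce^{-ck},\qquad k\ge0,
\]
with $C,c$ depending only on $T$. Similarly, if $T$ has spectral radius less than one, then $\|(T')^k\|\le Ce^{-ck}$ in a neighbourhood of $T$. Both statements follow from Cauchy's formula for the resolvent on fixed circles that avoid the spectrum of $T$.

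\medskip
\noindent\textbf{(B) Spherical harmonics on $S^4$} (\cite{AH}, Ch.~2). Let $P_\ell$ be the Gegenbauer polynomial $C_\ell^{3/2}$ normalized by $P_\ell(1)=1$. Then
\begin{gather}
(1-z^2)P_\ell(z)=\frac{(-1)^\ell}{2^\ell(\ell+1)!}\frac{d^\ell}{dz^\ell}(1-z^2)^{\ell+1},\label{Rod}\\
|P_\ell(z)|\le1,\qquad|P_\ell'(z)|\le P_\ell'(1)=\ell(\ell+3)/4,\qquad z\in[-1,1].\label{Pb}
\end{gather}
A spherical harmonic $\phi$ of degree $\ell$ satisfies $\Delta\phi=\ell(\ell+3)\phi$. For bounded measurable $G$ and the surface measure $d\omega'$,
\begin{equation}\label{FH}
\int_{S^4}G(\omega\cdot\omega')\phi(\omega')\,d\omega'=2\pi^2\phi(\omega)\int_{-1}^1G(z)P_\ell(z)(1-z^2)\,dz.
\end{equation}

\medskip
\noindent\textbf{(C) Dyson series} (\cite{Ka}, Ch.~IX, \S2). If $T\ge0$ is self-adjoint and $V$ is bounded, then
\[
e^{-T+V}=\sum_{m\ge0}\ \int\limits_{\substack{\sigma_0+\dots+\sigma_m=1\\ \sigma_i>0}}e^{-\sigma_0T}Ve^{-\sigma_1T}\cdots Ve^{-\sigma_mT}\,d\sigma_1\cdots d\sigma_m,
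\]
where the term $m=0$ is $e^{-T}$.

\begin{thebibliography}{99}

\bibitem{AH} Atkinson, K., Han, W.: Spherical harmonics and approximations on the unit sphere: an introduction. Lecture Notes in Math. 2044, Springer (2012)

\bibitem{BH} Br\'ezin, E., Hikami, S.: Characteristic polynomials of real symmetric random matrices. Commun. Math. Phys. 223, 363--382 (2001)

\bibitem{CMI} Casati, G., Molinari, L., Izrailev, F.: Scaling properties of band random matrices. Phys. Rev. Lett. 64, 1851--1854 (1990)

\bibitem{DLS} Disertori, M., Lohmann, M., Sodin, S.: The density of states of 1D random band matrices via a supersymmetric transfer operator. J. Spectr. Theory 11, 125--191 (2021)

\bibitem{DS} Disertori, M., Sodin, S.: Semi-classical analysis of non self-adjoint transfer matrices in statistical mechanics. I. arXiv:1407.7804

\bibitem{Dr} Drogin, R.: Localization of one-dimensional random band matrices. Preprint (2025)

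\bibitem{ER} Erd\H{o}s, L., Riabov, V.: The zigzag strategy for random band matrices. Preprint (2025)

\bibitem{FZ} Fan, J., Zou, G.: Poisson statistics of one-dimensional random band matrices. arXiv:2609.23389

\bibitem{FM} Fyodorov, Y.V., Mirlin, A.D.: Scaling properties of localization in random band matrices: a $\sigma$-model approach. Phys. Rev. Lett. 67, 2405--2409 (1991)

\bibitem{GR} Ghosal, P., Remy, G.: Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices. arXiv:2611.15085

\bibitem{Ka} Kato, T.: Perturbation theory for linear operators, 2nd ed. Springer (1976)

\bibitem{RM} Richtmyer, R.D., Morton, K.W.: Difference methods for initial-value problems, 2nd ed. Interscience (1967)

\bibitem{SS17} Shcherbina, M., Shcherbina, T.: Characteristic polynomials for 1D random band matrices from the localization side. Commun. Math. Phys. 351, 1009--1044 (2017)

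\bibitem{SS18} Shcherbina, M., Shcherbina, T.: Universality for 1d random band matrices: sigma-model approximation. J. Stat. Phys. 172, 627--664 (2018)

\bibitem{SS25} Shcherbina, M., Shcherbina, T.: Characteristic polynomials of non-Hermitian random band matrices. arXiv:2510.04255

\bibitem{SS26} Shcherbina, M., Shcherbina, T.: Characteristic polynomials of non-Hermitian random band matrices near the threshold. arXiv:2604.15355

\bibitem{S14} Shcherbina, T.: On the second mixed moment of the characteristic polynomials of 1D band matrices. Commun. Math. Phys. 328, 45--82 (2014)

\bibitem{S15} Shcherbina, T.: Universality of the second mixed moment of the characteristic polynomials of the 1D band matrices: real symmetric case. arXiv:1410.3084

\bibitem{S20} Shcherbina, T.: Characteristic polynomials for random band matrices near the threshold. J. Stat. Phys. 179, 920--944 (2020)

\bibitem{S} Shcherbina, T.: Transfer matrix approach for the real symmetric 1D random band matrices. arXiv:2011.13457

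\bibitem{YY} Yau, H.-T., Yin, J.: Delocalization of one-dimensional random band matrices. Preprint (2025)

\end{thebibliography}

\end{document}
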